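\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem*{TheP}{Prototype Result}
\newtheorem*{TheM}{Main Theorem}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Harmonic Annuli with Free Boundary in Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C43, 53A10, 37K10, 58J50}

\begin{abstract}
We prove that a harmonic map from an annulus to a space form of any dimension, with free boundary on totally umbilic hypersurfaces, is either a conformal map to a totally geodesic surface or is of finite type. In the second case it comes from a polynomial Lax equation on a finite dimensional space, and the free boundary condition is equivalent to an algebraic identity at one point of each boundary circle. This covers free boundary minimal annuli of every codimension, and all smooth metrics on the annulus or the M\"obius band that maximize a Steklov eigenvalue in their conformal class. The proof glues the associated family to its mirror image and applies a method of Hitchin to the resulting flat connections on a torus.
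\end{abstract}

\maketitle

\section{Introduction}

A smooth map from a compact Riemann surface with boundary to a Riemannian manifold $M$ is a \emph{free boundary harmonic map} if it is critical for the Dirichlet energy among the maps that send each boundary circle into a given submanifold. Equivalently, it is harmonic and its normal derivative at the boundary is perpendicular to that submanifold. In this paper $M$ is $\R^n$, $S^n$ or $H^n$ with $n\ge2$, and the submanifolds are totally umbilic hypersurfaces. For $n=2$ this means curves of constant geodesic curvature. Different boundary circles may lie on different hypersurfaces.

The conformal maps in this class are the branched free boundary minimal surfaces. Non--conformal ones arise in spectral geometry: a smooth metric that maximizes a Steklov eigenvalue in its conformal class produces a free boundary harmonic map to a Euclidean ball \cite{FS13,KM}. For $n=2$ they are the harmonic maps with prescribed modulus on the boundary studied in \cite{HR}.

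For the disc there is a complete answer, due to Nitsche \cite{Ni} for minimal discs in $\R^3$ and to Fraser and Schoen \cite{FS15} in every dimension; see also \cite{MS}.

\begin{TheP}
A non--constant free boundary harmonic map from the disc to a geodesic ball in a space form is conformal and has totally geodesic image.
\end{TheP}

Annuli are far less rigid. Besides the rotationally invariant examples there are the immersed minimal annuli of Fern\'andez, Hauswirth and Mira \cite{FHM} and the bifurcating branches of Hauswirth and Rodiac \cite{HR}. The problem is to describe all of them. Our main theorem reduces it to ordinary differential equations.

\begin{TheM}
Let $u$ be a non--constant harmonic map from a compact annulus to $\R^n$, $S^n$ or $H^n$ with free boundary on totally umbilic hypersurfaces. Then either
\begin{itemize}
\item $u$ is of ``holomorphic type'', that is, a conformal map to a totally geodesic surface, or
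\item $u$ is of ``finite type'': it has a spectral curve of finite genus and an adapted polynomial Killing field which satisfies the reflection identity \eqref{eq:reflection} on both boundary circles.
\end{itemize}
\end{TheM}

A map of holomorphic type extends by Schwarz reflection to a meromorphic function on a cylinder which changes by a M\"obius transformation under a second period. A map of finite type is obtained from a solution of the polynomial system \eqref{eq:lax}. We also prove a converse, Theorem~\ref{the:converse}: the reflection identity at a single point forces the whole horizontal line through that point to be a free boundary. M\"obius bands are included by passing to the orientation cover. We do not solve the remaining finite dimensional problem of closing the period and of placing the two hypersurfaces in a prescribed relative position.

The closest earlier results are the following.
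\begin{itemize}
\item For tori, finite type theorems were proved by Pinkall and Sterling \cite{PS}, Hitchin \cite{Hi}, and Burstall, Ferus, Pedit and Pinkall \cite{BFPP}. For totally geodesic hypersurfaces our problem reduces to this setting by reflection.
\item Kilian and Smith \cite{KS} proved that periodic solutions of the elliptic sinh--Gordon equation on a strip with integrable boundary conditions are of finite type. This applies to free boundary annuli of constant mean curvature in the ball of $\R^3$.
\item For $M=\R^3$ the boundary values of $u$ are closely related to stationary solutions of the ferromagnet equation of Berntson, Klabbers and Langmann \cite{BKL}, who found a nonlocal Lax pair for it.
\end{itemize}
The theorem in \cite{KS} allows non--zero mean curvature, which ours does not, but it concerns a scalar equation and so applies to conformal maps of codimension one. To our knowledge no finite type theorem was known for minimal annuli of higher codimension, or for general non--conformal free boundary harmonic maps.

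The proof has the following steps.
\begin{itemize}
\item Along the boundary, the associated family $\nabla^\lambda$ is gauge equivalent to its mirror image by a rotation that is rational in $\lambda$. This gives flat bundles over the double of the annulus.
\item Their parallel endomorphisms solve a boundary value problem which is holomorphic in $\lambda$, and elliptic, also at $\lambda=\infty$. Hence they depend rationally on $\lambda$.
\item The asymptotics of the holonomy along one ray singles out a parallel endomorphism whose leading coefficient is the derivative of $u$.
\end{itemize}
Boundary matrices depending on a spectral parameter go back to Sklyanin \cite{Sk}; for sigma models see \cite{ABGKP}. Extending one half of a flat connection to the singular value of the parameter is Hitchin's idea \cite{Hi}. Its use on the endomorphism bundle, to produce polynomial Killing fields in higher rank, follows Bohle \cite{Bo}.

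Section~\ref{sec:family} introduces the associated family and the boundary rotation. Section~\ref{sec:holonomy} proves the rationality statement and constructs the spectral curve. Section~\ref{sec:asymptotics} contains the asymptotic analysis. The main theorem and its converse are proved in Section~\ref{sec:proof}. Section~\ref{sec:ball} treats the Euclidean ball and Steklov eigenvalues.

\section{Free Boundary Harmonic Annuli and Their Associated Family}\label{sec:family}

\subsection{Notation}
Let $\eps\in\{0,\pm1\}$ be the curvature of $M$. We write the annulus as
\[
A=\{z=x+iy\mid 0\le y\le h\}/\ell\Z,
\]
with boundary circles $\Gamma_0=\{y=0\}$ and $\Gamma_1=\{y=h\}$. Let
\[
V=(\R e\oplus u^*TM)\otimes\C .
\]
The metric of $M$ and the unit vector $e\perp u^*TM$ define a complex bilinear form $\langle\,,\rangle$ and a Hermitian norm on $V$. We denote by $D$ the Levi--Civita connection, extended by $De=0$, and put
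\[
(v\wedge w)s=\langle w,s\rangle v-\langle v,s\rangle w .
\]
The curvature of $D$ is $R(\partial_z,\partial_{\bar z})=\eps\,u_z\wedge u_{\bar z}$, and $u$ is harmonic if and only if $D_{\bar z}u_z=0$.

Let $\nu$ be a unit normal of the hypersurface containing $u(\Gamma_j)$, and let $\kappa=\kappa_j$ be its constant principal curvature. Along $\Gamma_j$ we have
\begin{equation}\label{eq:bc}
\langle u_x,\nu\rangle=0,\qquad u_y=\rho\,\nu,\qquad D_x\nu=\kappa\,u_x
\end{equation}
for a real function $\rho$. We omit the index $j$ when a formula holds on both circles.

We often use unique continuation in the following form. An $H^1$--section annihilated by $D_{\bar z}$, or by $D_z$, which vanishes on an arc vanishes identically. In the interior this is seen in a local holomorphic frame. For a boundary arc one first extends the section by zero across the arc.

\subsection{Holomorphic differentials}
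Put
\[
Q_2=\langle u_z,u_z\rangle,\qquad Q_4=\langle D_zu_z,D_zu_z\rangle .
\]
The next lemma is the argument of \cite{Ni,FS15} applied to the annulus.

\begin{Lem}\label{lem:cases}
A non--constant free boundary harmonic annulus belongs to one of three cases:
\begin{itemize}
\item[I.] $Q_2$ is a non--zero real constant.
\item[II.] $Q_2=0$ and $Q_4$ is a positive constant.
\item[III.] $u$ is a conformal map to a totally geodesic surface.
\end{itemize}
\end{Lem}

\begin{proof}
The function $Q_2$ is holomorphic. By \eqref{eq:bc} it is real on $\partial A$, so it is constant. Suppose $Q_2=0$. Then $\langle D_zu_z,u_z\rangle=0$ and
\[
D_{\bar z}D_zu_z=-\eps\,|u_z|^2u_z .
\]
Hence $Q_4$ and $u_z\wedge D_zu_z$ are holomorphic. Where $u$ is immersed, let $b$ be the component of $D_zu_z$ normal to the surface. The tangential component is a multiple of $u_z$, so $Q_4=\langle b,b\rangle$.

By unique continuation, $u$ is immersed on a dense subset of $\partial A$. At such points
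\[
D_zu_z=D_xu_z=\tfrac12(D_xu_x-iD_xu_y),\qquad D_xu_y=\rho_x\nu+\rho\kappa u_x .
\]
The last vector is tangent to the surface, so $b$ is real. Thus $Q_4\ge0$ on $\partial A$, and $Q_4$ is a non--negative constant.

If $Q_4=0$, then $u_z\wedge D_zu_z$ vanishes on $\partial A$ and hence everywhere. So the second fundamental form vanishes on the set of interior immersed points. This set is connected and dense, and we are in Case~III.
\end{proof}

\subsection{The associated family and its mirror image}
Put $a=u_z\wedge e$. For $\lambda\in\C_*$ define the complex orthogonal connections
\begin{equation}\label{eq:nabla}
\begin{split}
\nabla^\lambda&=D+\lambda\,a\,dz+\eps\lambda^{-1}\,\bar a\,d\bar z,\\
\tilde\nabla^\lambda&=D-\eps\lambda^{-1}\,a\,dz-\lambda\,\bar a\,d\bar z .
\end{split}
\end{equation}
We have $[a,\bar a]=-u_z\wedge u_{\bar z}$ and $D_{\bar z}a=D_z\bar a=0$. Therefore both connections are flat. The first is the usual associated family of a harmonic map.

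\subsection{The boundary rotation}
Set
\[
p=\tfrac12(\lambda+\eps\lambda^{-1}),\qquad q=\tfrac1{2i}(\lambda-\eps\lambda^{-1}),
\]
and let $\Lambda$ be the set of $\lambda\in\C_*$ with $p^2+\kappa_j^2\ne0$ for $j=0,1$. Its complement is finite.

For a real unit vector $\nu\perp e$ and $\kappa\in\R$, let $G(\lambda)$ be the identity on $\{e,\nu\}^\perp$, and put
\begin{equation}\label{eq:G}
Ge=\frac{(\kappa^2-p^2)\,e+2p\kappa\,\nu}{\kappa^2+p^2},\qquad
G\nu=\frac{-2p\kappa\,e+(\kappa^2-p^2)\,\nu}{\kappa^2+p^2}.
\end{equation}
This is the complex rotation of $\Span\{e,\nu\}$ that takes $pe+\kappa\nu$ to $-pe+\kappa\nu$. Replacing $p$ by $-p$ inverts it. It is holomorphic at $\lambda=\infty$, and its value $G_\infty$ there is the real rotation $e\mapsto-e$, $\nu\mapsto-\nu$. On $\Gamma_j$ we take $\nu$ and $\kappa$ from \eqref{eq:bc}.

\begin{Lem}\label{lem:gauge}
Along $\partial A$ we have $G\circ\nabla^\lambda_x\circ G^{-1}=\tilde\nabla^\lambda_x$ for all $\lambda\in\Lambda$.
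\end{Lem}

\begin{proof}
By \eqref{eq:bc}, both $e$ and $\nu$ are parallel for $\hat D_x=D_x-\kappa\,u_x\wedge\nu$. Hence $G$ is $\hat D_x$--parallel. From \eqref{eq:nabla} we get
\begin{equation}\label{eq:boundaryform}
\begin{split}
\nabla^\lambda_x&=\hat D_x+u_x\wedge(pe+\kappa\nu)+q\rho\,\nu\wedge e,\\
\tilde\nabla^\lambda_x&=\hat D_x+u_x\wedge(-pe+\kappa\nu)+q\rho\,\nu\wedge e .
\end{split}
\end{equation}
The claim follows, because $G$ fixes $u_x$ and commutes with $\nu\wedge e$.
\end{proof}

\section{Holonomy of the Doubled Annulus}\label{sec:holonomy}

\subsection{Main result of the section}
Take two copies of $A$, the first with $(V,\nabla^\lambda)$ and the second with $(V,\tilde\nabla^\lambda)$, and identify the bundles along $\partial A$ by $G(\lambda)$. By Lemma~\ref{lem:gauge} this defines a local system on a torus.

Fix an interior point $z_0$ such that $u_z$ has no zero on the horizontal circle $\Gamma$ through $z_0$. Let $H_1(\lambda)$ be the holonomy along $\Gamma$, and let $H_2(\lambda)$ be the holonomy along the vertical circle of the torus through $z_0$. These are commuting orthogonal endomorphisms of $V_{z_0}$. They are holomorphic on $\Lambda$ and meromorphic on $\C_*$. For $\eps=0$ they are meromorphic on $\C$.

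Let $\K_\lambda$ be the space of pairs $(\xi,\tilde\xi)$ of sections of $\End(V)$ with
\begin{equation}\label{eq:pair}
\nabla^\lambda\xi=0,\qquad\tilde\nabla^\lambda\tilde\xi=0,\qquad
\tilde\xi=G\xi G^{-1}\ \text{ on }\partial A .
\end{equation}
The evaluation $(\xi,\tilde\xi)\mapsto\xi(z_0)$ identifies $\K_\lambda$ with the commutant of $H_1(\lambda)$ and $H_2(\lambda)$. We say that a statement holds for \emph{generic} $\lambda$ if it holds outside a discrete subset of $\C_*$.

\begin{Pro}\label{pro:rational}
There are pairs $F_1,\dots,F_r$, each a Laurent polynomial in $\lambda$ with smooth coefficients, which lie in $\K_\lambda$ for all $\lambda\in\Lambda$ and form a basis of $\K_\lambda$ for generic $\lambda$.
\end{Pro}

\subsection{The kernel at infinity}
The following fact is standard for Fredholm operators. We need it with closed range only.

\begin{Lem}\label{lem:kernel}
Let $T_t\colon X\to Y$ be a family of bounded operators between Hilbert spaces, holomorphic near $t=0$. Suppose that $T_0$ has finite dimensional kernel and closed range. Then there are holomorphic maps $f_1,\dots,f_r$ from a disc about $0$ to $X$ which are linearly independent for every $t$ and span $\ker T_t$ for $t\ne0$.
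\end{Lem}

\begin{proof}
Let $X_0=\ker T_0$, and let $\Pi$ be the orthogonal projection to the range of $T_0$. For small $t$ the operator $\Pi T_t$ maps $X_0^\perp$ isomorphically onto this range. So $\ker\Pi T_t$ is the graph of a holomorphic family $\phi_t\colon X_0\to X_0^\perp$, and it suffices to treat
\[
S_t=T_t(1+\phi_t)\colon X_0\to Y .
\]
Let $m$ be the maximal rank of $S_t$. Choose a bounded linear map $Y\to\C^m$ that is injective on the range of one $S_t$ of rank $m$. Its composition with $S_t$ is a holomorphic matrix. For all small $t\ne0$ this matrix has rank $m$, and hence the same kernel as $S_t$. Its Smith normal form at $t=0$ gives the required frame.
\end{proof}

\begin{Lem}\label{lem:frame}
There are holomorphic maps $f_1,\dots,f_r$ from a disc about $t=0$ to $H^1(A,\End V)^2$ which are linearly independent for every $t$ and form a basis of $\K_{1/t}$ for $t\ne0$. They are also holomorphic as maps to the continuous sections over any compact subset of the interior of $A$. Each $f_k(0)=(\xi,\tilde\xi)$ satisfies
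\begin{equation}\label{eq:limit}
D_{\bar z}\xi=0,\qquad D_z\tilde\xi=0,\qquad
\tilde\xi=G_\infty\xi G_\infty^{-1}\ \text{ on }\partial A .
\end{equation}
\end{Lem}

\begin{proof}
With $t=1/\lambda$, define
\[
T_t(\xi,\tilde\xi)=\bigl(\nabla^\lambda_{\bar z}\xi,\ \tilde\nabla^\lambda_z\tilde\xi,\ t\,\nabla^\lambda_z\xi,\ t\,\tilde\nabla^\lambda_{\bar z}\tilde\xi,\ (\tilde\xi-G\xi G^{-1})|_{\partial A}\bigr)
\]
as an operator from $(H^1)^2$ to $(L^2)^4\oplus H^{1/2}(\partial A)$. By \eqref{eq:nabla} and \eqref{eq:G} it is holomorphic at $t=0$. For $t\ne0$ its kernel is $\K_\lambda$, since parallel sections are smooth up to the boundary. The first two and the last components of $T_0$ are the three expressions in \eqref{eq:limit}.

Integration by parts gives
\[
\|D_z\xi\|_{L^2}^2-\|D_{\bar z}\xi\|_{L^2}^2=\beta(\xi)+O(\|\xi\|_{L^2}^2).
\]
Here $\beta(\xi)$ is a sum of the integrals $\pm\frac12\Im\int_{\Gamma_j}(D_x\xi,\xi)\,dx$, taken with the Hermitian product. The form $\beta$ is bounded on $H^{1/2}(\partial A)$. Since $G_\infty$ is smooth and unitary,
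\[
\beta(G_\infty\xi G_\infty^{-1})=\beta(\xi)+O(\|\xi\|^2_{L^2(\partial A)}).
\]
Subtract the integration by parts identity for $\tilde\xi$ from that for $\xi$. With $F=(\xi,\tilde\xi)$ we obtain
\[
\|D_z\xi\|^2+\|D_{\bar z}\tilde\xi\|^2\le\|D_{\bar z}\xi\|^2+\|D_z\tilde\xi\|^2
+C\|T_0F\|\,\|F\|_{H^1}+C\|F\|_{L^2(A)}^2+C\|F\|^2_{L^2(\partial A)} .
\]
Therefore
\[
\|F\|_{H^1}\le C\bigl(\|T_0F\|+\|F\|_{L^2(A)}+\|F\|_{L^2(\partial A)}\bigr).
\]
The last two terms are norms of compact images of $F$. So $T_0$ has finite dimensional kernel and closed range, and Lemma~\ref{lem:kernel} applies.

Finally, the components of $f_k(t)$ solve
\[
D_{\bar z}\xi=-\eps t[\bar a,\xi],\qquad D_z\tilde\xi=\eps t[a,\tilde\xi].
\]
Interior elliptic estimates show that $f_k$ is holomorphic with values in $H^2_{loc}\subset C^0$.
\end{proof}

If $\eps\ne0$, then $\tilde\nabla^\lambda=\nabla^{-\eps/\lambda}$ and $G(-\eps/\lambda)=G(\lambda)^{-1}$. Exchanging $\xi$ and $\tilde\xi$ therefore maps $\K_\lambda$ onto $\K_{-\eps/\lambda}$. So there is a frame of the same kind near $\lambda=0$.

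\subsection{Proof of Proposition~\ref{pro:rational}}
The commutant of $H_1$ and $H_2$ is the kernel of a matrix that is meromorphic on $\C_*$. For generic $\lambda$ it has the dimension $r$ of Lemma~\ref{lem:frame}, and it defines a holomorphic map
\[
\gamma\colon\C_*\to\mathrm{Gr}_r(\End V_{z_0}).
\]
Near $\infty$, the space $\gamma(\lambda)$ is spanned by the values at $z_0$ of the first components of the $f_k$. These values are holomorphic at $t=0$ and linearly independent for $t\ne0$. Hence $\gamma$ extends holomorphically to $\infty$. It extends to $0$ for the same reason if $\eps\ne0$, and because $H_1$ and $H_2$ are meromorphic at $0$ if $\eps=0$.

Thus $\gamma$ is a rational curve. Choose rational maps $\eta_1,\dots,\eta_r$ to $\End V_{z_0}$ that form a basis of $\gamma(\lambda)$ for generic $\lambda$. Extend $\eta_k$ by parallel transport to a pair $F_k(\lambda)\in\K_\lambda$.

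On $\C_*$ this pair is meromorphic with values in the smooth sections. Its poles are among the finitely many poles of $\eta_k$ and of $G^{\pm1}$. Near $\infty$ we have
\begin{equation}\label{eq:transition}
F_k=\sum_l m_{kl}\,f_l .
\end{equation}
Evaluation at $z_0$ shows that the $m_{kl}$ are meromorphic at $\infty$ and that $\det(m_{kl})\not\equiv0$. So $F_k$ is meromorphic at $\infty$ with values in $H^1$. It is meromorphic at $0$ by the same argument if $\eps\ne0$, and directly if $\eps=0$.

After multiplication by a scalar polynomial, $F_k$ is a Laurent polynomial. Its coefficients are smooth by Cauchy's formula. The equations \eqref{eq:pair} extend from generic $\lambda$ to all of $\Lambda$ by continuity. \qed

\subsection{The spectral curve}
The triples $(\lambda,\mu_1,\mu_2)$, where $(\mu_1,\mu_2)$ is a joint eigenvalue of $H_1(\lambda)$ and $H_2(\lambda)$, form an analytic curve over $\Lambda$. Its normalization $\Sigma$ is the \emph{spectral curve} of $u$. It is a possibly disconnected branched covering of $\Lambda$ with at most $n+1$ sheets.

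\begin{Cor}\label{cor:genus}
The spectral curve is a compact Riemann surface with finitely many points removed.
\end{Cor}

\begin{proof}
Let $m$ be the number of sheets. By Proposition~\ref{pro:rational} the commutant has a rational basis for generic $\lambda$. So does its centre, which is cut out by rational linear equations.

Fix a generic $\lambda_1$. The projections $P_1,\dots,P_m$ to the joint generalized eigenspaces are polynomials in $H_1(\lambda_1)$ and $H_2(\lambda_1)$, so they are central. Hence there is a rational map $\eta$, central for generic $\lambda$, with $\eta(\lambda_1)=\sum_j jP_j$.

A central element $\eta(\lambda)$ has only one eigenvalue on each joint generalized eigenspace. Otherwise it would split this space into two non--zero holonomy invariant summands $V'$ and $V''$, on which it has disjoint spectra. A joint eigencovector on $V'$ and a joint eigenvector in $V''$ would then define a non--zero intertwiner $V'\to V''$. This intertwiner lies in the commutant but does not commute with $\eta(\lambda)$, a contradiction.

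For generic $\lambda$ the endomorphism $\eta(\lambda)$ has at least $m$ distinct eigenvalues, because it does so at $\lambda_1$. They therefore correspond bijectively and holomorphically to the $m$ points of $\Sigma$ over $\lambda$. So, away from a discrete set, the covering $\Sigma\to\Lambda$ is isomorphic to that given by the normalization of the algebraic curve
\[
\det(\zeta-\eta(\lambda))=0 .
\]
Such an isomorphism of finite branched coverings extends over the discrete set.
\end{proof}

\section{The Asymptotics of the Holonomy}\label{sec:asymptotics}

\subsection{Main result of the section}

\begin{Pro}\label{pro:leading}
In Cases~I and~II of Lemma~\ref{lem:cases}, the pair $(a,-\bar a)$ lies in the span of $f_1(0),\dots,f_r(0)$. Moreover, the multiplier $\mu_1$ is unbounded on $\Sigma$.
\end{Pro}

The proof uses a standard splitting property of linear systems with a large parameter.

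\begin{Lem}\label{lem:split}
Let $C$ be a smooth endomorphism of a complex vector bundle over a circle. Suppose that $C$ is diagonalizable with constant eigenvalues, and that distinct eigenvalues have distinct real parts. Let
\[
\nabla^s=D^0_x+sC+O(1),\qquad s\to+\infty,
\]
be a family of connections, where $D^0$ is fixed and the error is bounded uniformly on the circle. Then for large $s$ there are $\nabla^s$--parallel endomorphisms $Y_s$, each a polynomial in the holonomy, which converge uniformly to $C$. If $C$ has an eigenvalue with negative real part, the spectral radius of the holonomy tends to infinity.
\end{Lem}

\begin{proof}
The eigenbundles of $C$ are trivial. In a frame adapted to them, parallel sections solve
\[
w'=(sC_0+B)w,
\]
with $C_0$ constant and diagonal and $|B|\le K$.

Let $\sigma\in\R$ have distance at least $g>0$ from the real parts of the eigenvalues of $C_0$. Split $w=w_++w_-$ into the parts belonging to real parts above and below $\sigma$. Then
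\[
|w_+|'\ge s(\sigma+g)|w_+|-K|w|,\qquad |w_-|'\le s(\sigma-g)|w_-|+K|w| .
\]
Put $\delta=3K/(sg)$. For large $s$ the cone $|w_-|\le\delta|w_+|$ is forward invariant, and solutions in it grow at a rate greater than $s\sigma$. The holonomy therefore maps the compact convex set of graphs of linear maps $w_+\mapsto w_-$ of norm at most $\delta$ to itself. By Brouwer's theorem it fixes one of these graphs.

The same argument in backward time gives an invariant subspace in the cone $|w_+|\le\delta|w_-|$, with growth rates less than $s\sigma$. These two subspaces have complementary dimensions. Hence they are the spectral subspaces of the holonomy for the two ranges of growth rates.

This holds at every base point and for one $\sigma$ in each gap. Taking differences, we obtain spectral projections $P_\alpha(s)$ of the holonomy that converge uniformly to the eigenprojections of $C$. Put $Y_s=\sum_\alpha\alpha P_\alpha(s)$. The last assertion follows from the growth estimate with a small $\sigma>0$.
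\end{proof}

In both cases we now construct, for $\lambda\to\infty$ on a ray, pairs in $\K_\lambda$ whose first components converge to $a$ uniformly on $\Gamma$. For this it suffices to find parallel endomorphisms along $\Gamma$ that commute with $H_1$ and $H_2$ and converge to $a$. Polynomials in $H_1$ commute with both. So do their skew--symmetric parts, since $H_1$ and $H_2$ are orthogonal.

\subsection{The non--conformal case}
In Case~I we have $ae=u_z$ and $au_z=-Q_2e$. The plane $\Span\{e,u_z\}$ is non--degenerate, and $a$ vanishes on its orthogonal complement. So $a$ is diagonalizable, and its non--zero eigenvalues are the constants $\pm\sqrt{-Q_2}$. Along $\Gamma$,
\[
\nabla_x^\lambda=D_x+\lambda a+O(\lambda^{-1}).
\]
We apply Lemma~\ref{lem:split} with $\lambda=se^{i\varphi}$ and $C=e^{i\varphi}a$, where $e^{i\varphi}\sqrt{-Q_2}$ is real. The endomorphisms $e^{-i\varphi}Y_s$ converge to $a$.

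\subsection{The conformal case}
In Case~II the endomorphism $a$ is nilpotent. We use the grading that underlies primitive lifts of minimal surfaces, cf.\ \cite{Bu}. Along $\Gamma$ the map is immersed, and
\[
V=\C u_z\oplus\C u_{\bar z}\oplus\C e\oplus N,
\]
where $N$ is the complexified normal bundle. With $b$ as in Lemma~\ref{lem:cases}, put
\[
a_1=|u_z|^{-2}\,b\wedge u_{\bar z},\qquad D^0_x=D_x-a_1-\bar a_1 .
\]
The connection $D^0$ preserves the splitting.

Let $\zeta^2=\lambda$. Let $\Theta$ be the orthogonal map that acts as $\zeta$ on $u_z$, as $\zeta^{-1}$ on $u_{\bar z}$, and as the identity on $\C e\oplus N$. Then
\[
\Theta^{-1}\circ\nabla^\lambda_x\circ\Theta=D^0_x+\zeta\,(a+a_1)+\zeta^{-1}(\eps\bar a+\bar a_1).
\]
The endomorphism $a+a_1$ acts by
\[
e\mapsto u_z,\qquad u_z\mapsto b,\qquad b\mapsto-Q_4|u_z|^{-2}u_{\bar z},\qquad u_{\bar z}\mapsto-|u_z|^2e,
\]
and it vanishes on the orthogonal complement of these four vectors. Their span is non--degenerate because $\langle b,b\rangle=Q_4>0$. So $a+a_1$ is diagonalizable, and its non--zero eigenvalues are the four fourth roots of $Q_4$.

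We apply Lemma~\ref{lem:split} on the ray $\zeta=se^{i\pi/8}$ and take skew--symmetric parts. This gives skew--symmetric $Y=a+a_1+o(1)$ such that $\Theta Y\Theta^{-1}$ is $\nabla^\lambda$--parallel along $\Gamma$ and commutes with the holonomy.

On skew--symmetric endomorphisms, conjugation by $\Theta$ has only the weights $\zeta$, $1$ and $\zeta^{-1}$, because $u_z\wedge u_z=0$. The weight of $a$ is $\zeta$ and that of $a_1$ is $\zeta^{-1}$. Hence
\[
\zeta^{-1}\,\Theta Y\Theta^{-1}\longrightarrow a .
\]

\subsection{Proof of Proposition~\ref{pro:leading}}
The unboundedness of $\mu_1$ follows in both cases from Lemma~\ref{lem:split}.

Write the pairs just constructed as $\sum_kc_k(\lambda)f_k(1/\lambda)$. The first components of the $f_k(0)$ are linearly independent on $\Gamma$. Indeed, if a solution of \eqref{eq:limit} has $\xi=0$ on $\Gamma$, then $\xi\equiv0$ by unique continuation. Then $\tilde\xi$ vanishes on $\partial A$, and so $\tilde\xi\equiv0$.

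By Lemma~\ref{lem:frame} the restrictions of the $f_k(t)$ to $\Gamma$ converge uniformly as $t\to0$. Hence the coefficients $c_k(\lambda)$ converge. In the limit we get an element $(\xi,\tilde\xi)$ of the span of the $f_k(0)$ with $\xi=a$ on $\Gamma$. Since $D_{\bar z}a=0$, we have $\xi\equiv a$.

By \eqref{eq:bc}, $G_\infty u_z=u_{\bar z}$ on $\partial A$. Hence $\tilde\xi=G_\infty aG_\infty^{-1}=-\bar a$ there. Since $D_z\bar a=0$, we conclude that $\tilde\xi\equiv-\bar a$. \qed

\section{The Main Theorem and its Proof}\label{sec:proof}

\subsection{Main theorem of the paper}
An \emph{adapted polynomial Killing field} of odd degree $d$ is a Laurent polynomial
\[
\xi=\sum_{|j|\le d}\xi_j\lambda^j
\]
of skew--symmetric endomorphisms of $V$ such that
\begin{itemize}
\item $\nabla^\lambda\xi=0$ and $\xi_d=a$;
\item $\xi_{-d}=\bar a$ if $\eps\ne0$, and $\xi_j=0$ for all $j<0$ if $\eps=0$.
\end{itemize}

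Such a field reduces the harmonic map equation to ordinary differential equations, as in \cite{BFPP}. Choose $\lambda_0$ with $\lambda_0^2=\eps$. The connection $D+\lambda_0\,du\wedge e$ is flat. For $\eps=0$ it is the standard trivialization of $V$, and for $\eps\neq0$ it identifies $V$ with the complexified ambient space of $S^n$ or $H^n$. In this trivialization, $\nabla^\lambda\xi=0$ reads
\begin{equation}\label{eq:lax}
\begin{split}
\partial_z\xi&=(\lambda-\lambda_0)\,[\xi,\xi_d],\\
\partial_{\bar z}\xi&=(\eps\lambda^{-1}-\lambda_0)\,[\xi,\xi_{-d}].
\end{split}
\end{equation}
This is an autonomous quadratic system on a finite dimensional vector space. The map is recovered from $u_z=\xi_de$ if $\eps=0$. If $\eps\ne0$, the position vector satisfies the linear equation
\[
du=\lambda_0\,(\xi_d\,dz+\xi_{-d}\,d\bar z)\,u .
\]

Put $\xi^\dagger(\lambda)=\overline{\xi(-\bar\lambda)}$. The \emph{reflection identity} is
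\begin{equation}\label{eq:reflection}
G(\lambda)\,\xi(\lambda)\,G(\lambda)^{-1}=\xi^\dagger(\lambda).
\end{equation}
The following theorem, together with Lemma~\ref{lem:cases}, is the main theorem of the introduction.

\begin{The}\label{the:main}
Let $u$ belong to Case~I or~II of Lemma~\ref{lem:cases}. Then its spectral curve has finite genus and carries a non--constant multiplier. Moreover, $u$ has an adapted polynomial Killing field which satisfies \eqref{eq:reflection} along $\Gamma_0$ and $\Gamma_1$.
\end{The}

\subsection{Proof of the main theorem}
The statements about the spectral curve are contained in Corollary~\ref{cor:genus} and Proposition~\ref{pro:leading}.

By Proposition~\ref{pro:leading} there is a constant linear combination $f$ of the $f_k$ with $f(0)=(a,-\bar a)$. Inverting \eqref{eq:transition}, we write $f=\sum_kg_kF_k$ with functions $g_k$ that are meromorphic at $\infty$. Truncate the Laurent expansions of the $g_k$ at a sufficiently high order in $1/\lambda$. This gives a Laurent polynomial pair that lies in $\K_\lambda$ and equals $(a,-\bar a)+O(\lambda^{-1})$.

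Take skew--symmetric parts, and multiply by $\lambda^d$ for a large odd $d$. We obtain a pair $(\xi,\tilde\xi)\in\K_\lambda$ of polynomials in $\lambda$ without constant term, with
\[
\xi=\lambda^da+\dots,\qquad \tilde\xi=-\lambda^d\bar a+\dots\,.
\]

By \eqref{eq:nabla}, the operation $\dagger$ exchanges $\nabla^\lambda$--parallel and $\tilde\nabla^\lambda$--parallel sections. By \eqref{eq:G}, we have $G^\dagger=G^{-1}$. Hence $(\tilde\xi^\dagger,\xi^\dagger)$ also lies in $\K_\lambda$. Since $d$ is odd, it has the same leading coefficient as $(\xi,\tilde\xi)$. Replacing $(\xi,\tilde\xi)$ by the mean of the two pairs, we arrange that $\tilde\xi=\xi^\dagger$. The boundary condition in \eqref{eq:pair} is now \eqref{eq:reflection}. For $\eps=0$ this finishes the proof.

For $\eps\ne0$ put $\xi^*(\lambda)=\overline{\xi(\eps/\bar\lambda)}$. The operation $*$ preserves $\nabla^\lambda$--parallel sections, fixes $G$ and commutes with $\dagger$. Therefore $\xi+\eps\xi^*$ is parallel and satisfies \eqref{eq:reflection}. Its coefficients of $\lambda^d$ and $\lambda^{-d}$ are $a$ and $\eps^{d+1}\bar a=\bar a$. So it is adapted. \qed

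\subsection{The converse}

\begin{The}\label{the:converse}
Let $u$ be a harmonic map from a horizontal strip to $M$ with an adapted polynomial Killing field $\xi$. Suppose that \eqref{eq:reflection} holds at one point $z_1$, where $G$ is formed from some $\kappa\in\R$ and some real unit vector $\nu_1\in T_{u(z_1)}M$. Then $u$ maps the horizontal line through $z_1$ into a totally umbilic hypersurface with principal curvature $\kappa$, and $u_y$ is normal to this hypersurface along the line. The identity \eqref{eq:reflection} holds along the whole line.
\end{The}

\begin{proof}
Extend $\nu_1$ to a unit vector field $\nu$ along the line by
\[
D_x\nu=\kappa\,(u_x-\langle u_x,\nu\rangle\nu).
\]
Form $G$ from $\nu$ and $\kappa$. As in Lemma~\ref{lem:gauge}, it is parallel for $\hat D_x=D_x-\kappa\,u_x\wedge\nu$. Write
\[
u_x=X+\alpha\nu,\qquad u_y=Y+\rho\nu,\qquad X,Y\perp\nu .
\]
The formulas \eqref{eq:boundaryform} hold with $X$ in place of $u_x$, up to the additional terms $(\pm p\alpha\nu+qY)\wedge e$. For fixed $\lambda$, the endomorphism
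\[
E=G\circ\nabla^\lambda_x\circ G^{-1}-\tilde\nabla^\lambda_x
\]
is therefore bounded by a constant times $|\alpha|+|Y|$.

Let $\Delta=G\xi G^{-1}-\xi^\dagger$. Since $\xi^\dagger$ is $\tilde\nabla^\lambda$--parallel,
\begin{equation}\label{eq:defect}
\tilde\nabla^\lambda_x\Delta=-[E,G\xi G^{-1}].
\end{equation}
On the other hand,
\[
\lim_{\lambda\to\infty}\lambda^{-d}\Delta=G_\infty aG_\infty^{-1}+\bar a=(\alpha\nu+iY)\wedge e .
\]
Now $(p^2+\kappa^2)^2\Delta$ is a Laurent polynomial of degree at most $d+4$. Its coefficients are fixed linear combinations of its values at finitely many points $\lambda_1,\dots,\lambda_m\in\C_*$ with $p^2+\kappa^2\neq0$. Hence
\[
|\alpha|+|Y|\le C\sum_k|\Delta(\lambda_k)| .
\]
By \eqref{eq:defect}, on compact intervals $\sum_k|\Delta(\lambda_k)|^2$ has derivative bounded by a constant times itself. It vanishes at $z_1$, so it vanishes identically. Thus $\Delta=0$, $\alpha=0$ and $Y=0$, and \eqref{eq:bc} holds along the line.

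Regard $M$ as $\R^n$, or as a quadric in $\R^{n+1}$ or $\R^{n,1}$. By \eqref{eq:bc} the vector $v=\nu-\kappa u$ is constant along the line. If $\eps\ne0$, the curve lies on the hyperplane section $\langle\,\cdot\,,v\rangle=-\eps\kappa$. If $\eps=0$, it lies on the sphere $|v+\kappa u|=1$ for $\kappa\ne0$, and on a hyperplane normal to $v$ for $\kappa=0$. In each case the hypersurface is totally umbilic, with unit normal $\nu$ and principal curvature $\kappa$.
\end{proof}

Consequently, apart from maps of holomorphic type, the free boundary harmonic annuli are exactly the $\ell$--periodic harmonic maps of the strip that have an adapted polynomial Killing field satisfying \eqref{eq:reflection} at one point of each boundary line, for some $(\nu,\kappa)$.

\section{The Euclidean Ball}\label{sec:ball}

Let $M=\R^n$, and let both hypersurfaces be the unit sphere. Then $\nu=u$ and $\kappa=1$, and \eqref{eq:lax} becomes the single holomorphic equation
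\begin{equation}\label{eq:laxflat}
\xi'=\lambda\,[\xi,\xi_d].
\end{equation}
Write $u$ as the real part of a locally defined holomorphic map $U$. On $\partial A$ the complex curves $U$ and $-\bar U$ have the same speed and constant distance. Lemma~\ref{lem:gauge} is then a complex form of the Darboux, or bicycle, transformation of space curves, cf.\ \cite{BLPT}.

\subsection{Examples}
A map of holomorphic type has its image in a plane. This plane contains the radial direction at the boundary, so it passes through the origin. Thus $u$ is a branched covering of an equatorial disc. After a choice of orientation it extends to an elliptic function with periods $\ell$ and $2ih$.

Suppose that $u(x+t,y)=e^{t\Omega}u(x,y)$ for a real skew--symmetric matrix $\Omega$, as for the critical catenoid. Then $a'=[\Omega,a]$, so
\[
\xi=\lambda a+\Omega
\]
is an adapted polynomial Killing field of degree one. Since $\partial_xG=[\Omega,G]$, the identity \eqref{eq:reflection} is equivalent to Lemma~\ref{lem:gauge} in this case.

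\subsection{Steklov eigenvalues}
Let $\sigma_k$ be the $k$--th non--zero Steklov eigenvalue of a compact surface with boundary, and let $L$ be the length of the boundary. We use the following result \cite{FS13,KM}. If a smooth metric maximizes $\sigma_kL$ in its conformal class, then there are $\sigma_k$--eigenfunctions $u_1,\dots,u_n$ with $\sum u_i^2=1$ on the boundary.

\begin{Cor}
Let $g$ be a smooth metric on the annulus or the M\"obius band that maximizes $\sigma_kL$ in its conformal class, for some $k\ge1$. Pass to the orientation cover if necessary, and write $\sigma_k\,ds_g=\varrho\,dx$ on $\partial A$. Then either
\begin{itemize}
\item $\varrho=|f'|$ for an elliptic function $f$ with periods $\ell$ and $2ih$, or
\item $\varrho=2\,|\Im(\xi_de)|$ for an $\ell$--periodic solution $\xi$ of \eqref{eq:laxflat} that satisfies \eqref{eq:reflection} on both boundary circles.
\end{itemize}
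\end{Cor}

\begin{proof}
Adding a zero component if necessary, we may assume $n\ge2$. The map $u=(u_1,\dots,u_n)$ is non--constant and harmonic. On $\partial A$ it satisfies $|u|=1$ and $u_y=\pm\varrho\,u$. So it is a free boundary harmonic map, and
\[
\varrho=|u_y|=2\,|\Im u_z| .
\]
The two alternatives are those of the main theorem.
\end{proof}

\end{document}
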